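\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\del}{\partial}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
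\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On non-chiral orbifolds of Ising frames\\ and their spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We construct a rational conformal field theory with central charges
  $c=\bar{c}=32$ in which every Virasoro primary other than the vacuum has
  scaling dimension at least $3$.
  All these primaries lie above the black hole threshold $(c-1)/12$ of
  three-dimensional gravity. To our knowledge, this is the first
  theory with $c>25$ having this property.
  A gap larger than $2$ was previously known only for $c\geq 48$.
  The theory is obtained from a triply even code of length $128$ whose
  coordinates are divided between the two chiralities.
  We also construct a theory with gap $4$ for every multiple $c\geq 64$ of $32$.
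\end{abstract}

\tableofcontents

\section{Introduction}

A full conformal field theory (CFT) of central charge $c$ has a state space
$\HH=\oplus_{h,\bar{h}}\HH_{h,\bar{h}}$ carrying two commuting actions of the
Virasoro algebra, both of central charge $c$.
Its {\it gap} $\Delta(\HH)$ is the least scaling dimension $h+\bar{h}$ of a
Virasoro primary vector other than the vacuum.
Modular invariance bounds the gap by a linear function of $c$ \cite{He}.
Examples with a large gap are much harder to obtain than bounds.

A natural target comes from three-dimensional gravity \cite{Wi,MW}.
The primaries of dimension at least $(c-1)/12$ are interpreted as black holes,
and the dual of pure gravity should have no other primaries besides the vacuum.
One therefore asks for theories satisfying
\begin{equation}\label{eq:threshold}
  \Delta(\HH)\geq \frac{c-1}{12}.
\end{equation}
When $c\leq 25$, gap $2$ is enough, and the product of the moonshine vertex
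operator algebra (VOA) with its anti-holomorphic copy is an example.
As far as we know, no solution of \eqref{eq:threshold} with $c>25$ has been
found.
A product $V\otimes \bar{V}$ with $V$ holomorphic cannot be one, since its gap
is at most $\lfloor c/24\rfloor+1$ by H\"ohn's bound (cf.\ \cite{Ho}).

Until recently, no CFT with gap larger than $2$ was known at all.
Keller, Roberts and Roberts \cite{KRR} raised this problem and obtained gap $4$
at $c=128$, assuming that a certain anomaly vanishes.
Ji and Tian \cite{JT} then constructed non-chiral lattice orbifolds with gap $3$
for $c=48$ and for $c=p+1$, where $p\geq 71$ is a prime congruent to $23$ modulo
$24$. They also obtained gap $4$ for $c=2^m$ with $m\geq 7$ odd.
None of these theories satisfies \eqref{eq:threshold}.

Our main result, Theorem \ref{thm:main}, is that {\it there is a rational CFT
with $c=32$ and gap $3$}.
Since $3>32/12$, it satisfies \eqref{eq:threshold} strictly, even with $c/12$ on
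the right-hand side.
In Theorem \ref{thm:gap4} we also show that {\it there is a rational CFT with gap
$4$ for every $c=32k$, $k\geq 2$}.
Compared with \cite{JT}, the least central charge drops from $48$ to $32$ for
gap $3$, and from $128$ to $64$ for gap $4$.
At both $c=32$ and $c=64$, the gap exceeds that of any holomorphically factorized
theory.
We do not obtain a family whose gap grows with $c$, and \eqref{eq:threshold}
remains open for large $c$.

The construction starts from the structure theory of framed VOAs due to Lam and
Yamauchi \cite{LY}.
A framed VOA contains a conformal subalgebra $L(\hf,0)^{\otimes n}$, and the
positions of the $L(\hf,\frac{1}{16})$-factors form a binary code $D$ of length
$n$ \cite{DGH}.
It is proved in \cite[Theorem 5.17 and Remark 5.13]{LY} that $D$ comes from a
holomorphic framed VOA exactly when $16\mid n$, $D$ contains the all-one vector,
and $D$ is {\it triply even}, i.e., all its weights are divisible by $8$.
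Two features of that theorem matter here.
First, the obstruction to adjoining the modules indexed by $D$ can be tested on
one codeword at a time.
Second, the modules to be adjoined are not unique, and their top weights can be
changed by fusion with simple currents.

We apply both ideas to a group which also moves the frame.
Let $D$ be the code of length $128$ formed by the functions
\[
  x\longmapsto \Tr(\lambda x^5+\nu x)+\epsilon \qquad \text{on } \F_{128}.
\]
It is triply even, its minimum weight is $56$, and the minimum weight of its dual
is $6$.
We declare the $64$ coordinates of trace $0$ to be left-moving and the other $64$
to be right-moving.
The Ising vectors of the frame would give primaries of dimension $2$.
To remove them we enlarge $D$ to $D\rtimes T$, where $T$ is the group of
translations by elements of trace $0$.
In Theorem \ref{thm:anomaly} we control the obstruction for this non-abelian
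group by testing it on involutions.
There remain $126$ twisted sectors which may contribute a primary of dimension
$2$.
A counting argument shows that the adjoined modules can be chosen so that none of
them does.

Several other ingredients are due to earlier authors.
The cancellation of left and right anomalies on a fiber product is used in
\cite{JT}, and the freedom in choosing the modules is Vafa's discrete torsion
\cite{Va}.
The code $D$ is a Gold code \cite{Go}.
The description of $H^3$ of an elementary abelian $2$-group by cubic polynomials
is known, see \cite{Ma}.
Non-chiral analogues of framed VOAs were introduced by Moriwaki \cite{Mo}.

\paragraph{Notation and Terminology}
All VOAs are over $\C$.
A VOA is {\it strongly rational} if it is simple, rational, $C_2$-cofinite,
self-dual and of CFT-type.
It is {\it holomorphic} if, in addition, it is its own only irreducible module.
For a holomorphic $V$ and $g\in\aut(V)$ of finite order, $V(g)$ denotes the unique
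irreducible $g$-twisted module \cite{DLM}.
The lowest $L(0)$-eigenvalue of a module $M$ is its {\it top weight}, and $M^*$ is
the contragredient module.
We write $\vect_G^\alpha$ for the category of $G$-graded vector spaces with
associator $\alpha$, and $\ZZ(\cdot)$ for the Drinfeld center.
We regard a binary codeword as an $\F_2$-valued function $d$, and $\wt(d)$ is the
size of its support.
For a function on an $\F_2$-vector space we put
$\del_t d(x)=d(x+t)+d(x)$.
The Reed-Muller code $\RM(r,m)$ consists of the polynomial functions of degree at
most $r$ on $\F_2^m$.
Its minimum weight is $2^{m-r}$ and its dual is $\RM(m-r-1,m)$.

\section{Preliminaries on orbifold constructions}

\subsection{Full conformal field theories}

We use the standard categorical description of a rational CFT.

\begin{definition}\label{df:cft}
  Let $W$ be a strongly rational VOA of central charge $c$.
  A {\it rational CFT} of central charge $c$ over $W$ is a Lagrangian algebra
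  $\HH$ in $\rep(W)\boxtimes\rep(W)^{\mathrm{rev}}$.
  That is, $\HH$ is a connected commutative separable algebra with trivial twist,
  and $(\dim \HH)^2$ is the global dimension of the category.
\end{definition}

By \cite{HK,Ko,KR}, such an algebra is a modular invariant conformal full field
algebra with a non-degenerate invariant form.
As a $W\otimes W$-module it is a finite sum of irreducible modules, among which
$W\otimes W$ occurs once.
Since the twist is trivial,
\begin{equation}\label{eq:spin}
  \HH_{h,\bar{h}}\neq 0 \quad \text{implies} \quad h-\bar{h}\in\Z .
\end{equation}
We call $h+\bar{h}$ the {\it dimension} of a vector in $\HH_{h,\bar{h}}$.
The basic example is the {\it diagonal theory} $\oplus_M M\otimes M^*$, where $M$
runs over the irreducible $W$-modules \cite{HK}.
Unitarity is discussed in Remark \ref{rem:unitary}.

\subsection{Anomalies}

The following theorem collects the results on orbifolds that we need.

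\begin{theorem}\label{thm:orb}
  (\cite{Mi,CM,DRX,Mc,DNR,EMS})
  Let $V$ be a holomorphic VOA and $G$ a finite solvable subgroup of $\aut(V)$.
  Suppose that $V(g)$ has positive top weight for $1\neq g\in G$.
  \\
  (1) $V^G$ is strongly rational, and every irreducible $V^G$-module occurs in
  some $V(g)$.
  \\
  (2) The modules $V(g)$ generate a fusion category $\vect_G^\alpha$, and
  $\rep(V^G)\simeq \ZZ(\vect_G^\alpha)$.
  The class $\alpha\in H^3(G,\C^*)$ is compatible with restriction to subgroups
  and is fixed by the normalizer of $G$ in $\aut(V)$.
  \\
  (3) If $g$ is an involution, then $\alpha$ is trivial on $\la g\ra$ if and only
  if the weights of $V(g)$ lie in $\hf\Z$.
\end{theorem}

The class $\alpha$ is called the {\it anomaly} of $G$.
Fix a normalized cocycle representing it.
Then the centralizer $C_G(g)$ acts projectively on $V(g)$ by operators
$\phi_g(h)$ with
\[
  \phi_g(h)Y(a,z)\phi_g(h)^{-1}=Y(ha,z),
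\]
and the multiplier is
$\alpha(g,h_1,h_2)\alpha(h_1,h_2,g)\alpha(h_1,g,h_2)^{-1}$.
The simple object $(g,\chi)$ of $\ZZ(\vect_G^\alpha)$ corresponds to the
multiplicity space of the projective character $\chi$ in $V(g)$.

For an involution $g$, define $\theta_\alpha(g)\in\F_2$ to be $0$ if $\alpha$ is
trivial on $\la g\ra$ and $1$ otherwise. We also set $\theta_\alpha(1)=0$.

\begin{lemma}\label{lem:cubic}
  (cf.\ \cite{Ma})
  Let $A$ be an elementary abelian $2$-group.
  Then $\alpha\mapsto\theta_\alpha$ is an isomorphism from $H^3(A,\C^*)$ onto the
  space of polynomial functions on $A$ of degree at most $3$ without constant
  term.
  For linear forms $f_1,f_2,f_3$, it sends the class of
  $(-1)^{f_1(a)f_2(b)f_3(c)}$ to $f_1f_2f_3$.
\end{lemma}

\pf
The given cocycle is non-trivial on $\la a\ra$ exactly when all $f_i(a)=1$.
Thus the image contains all the functions described.
If $A$ has rank $r$, there are $2^{r+\binom{r}{2}+\binom{r}{3}}$ of them.
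By the K\"unneth formula this is also the order of $H^3(A,\C^*)$.
\qed

\subsection{Fiber products}

Let $V$ and $G$ be as in Theorem \ref{thm:orb}, and let $P$ be a quotient of $G$.
We denote by $G\times_P G$ the group of pairs having the same image in $P$.
For $\gamma=(g,g')\in G\times G$, set
\[
  M(\gamma):=V(g)\otimes V(g')^* .
\]

\begin{proposition}\label{prop:fiber}
  Suppose that the anomaly of $G$ is inflated from $P$, and normalize the operators
  $\phi_g(h)$ by an inflated cocycle.
  Let $\Gamma$ be a subgroup of $G\times_P G$ and $\psi\in Z^2(\Gamma,\{\pm 1\})$.
  For $\gamma=(g,g')\in\Gamma$, let $\delta=(h,h')\in C_\Gamma(\gamma)$ act on
  $M(\gamma)$ by
  \begin{equation}\label{eq:action}
    \psi(\gamma,\delta)\,\psi(\delta,\gamma)\cdot
    \phi_g(h)\otimes {}^t\phi_{g'}(h')^{-1}.
  \end{equation}
  Then this is a linear representation, and
  \[
    \HH(\Gamma,\psi):=\bigoplus_{[\gamma]} M(\gamma)^{C_\Gamma(\gamma)}
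  \]
  is a rational CFT over $V^G$.
  Here $[\gamma]$ runs over the conjugacy classes of $\Gamma$.
\end{proposition}

\pf
The multiplier of $\phi_g$ depends only on images in $P$, so the two multipliers
in \eqref{eq:action} cancel.
By Theorem \ref{thm:orb},
\[
  \rep(V^G)\boxtimes \rep(V^G)^{\mathrm{rev}}
  \simeq \ZZ\bigl(\vect_{G\times G}^{\alpha\boxtimes\alpha^{-1}}\bigr),
\]
and the simple objects are the multiplicity spaces in the modules $M(\gamma)$.
The cocycle $\alpha\boxtimes\alpha^{-1}$ is identically $1$ on $\Gamma$, so $\psi$
is a trivialization of its restriction.
A subgroup together with such a trivialization determines a Lagrangian algebra in
the center, namely the object induced from the twisted group algebra
$\C^\psi[\Gamma]$ with its conjugation action
(\cite{DS}, \cite[Corollary 2]{EG}).
The element $\delta\in C_\Gamma(\gamma)$ acts on the component of degree $\gamma$
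of $\C^\psi[\Gamma]$ by $\psi(\gamma,\delta)\psi(\delta,\gamma)$.
By Frobenius reciprocity, the underlying module of this algebra is
$\HH(\Gamma,\psi)$.
\qed

\section{Ising frames and signed permutations}

From now on, $T$ is a $6$-dimensional vector space over $\F_2$, and $\R^T$ is the
Euclidean space with orthonormal basis $u_x$, $x\in T$.

\subsection{Free fermions}\label{sec:fermion}

Let $\mathcal{F}$ be the free fermion superalgebra on $\R^T$.
It has a basis of monomials in anticommuting variables $u_x(-r)$, where $x\in T$
and $r\in\{\hf,\frac{3}{2},\dots\}$.
The vectors $e^x=\hf u_x(-\frac{3}{2})u_x(-\hf)\vac$ generate an Ising frame
$F\simeq L(\hf,0)^{\otimes 64}$.
The {\it parity word} of a monomial is the set of $x$ occurring in it an odd number
of times.
The frame $F$ is spanned by the monomials with empty parity word, and
\begin{equation}\label{eq:frame}
  F_1=0,\qquad F_2=\bigoplus_x \C e^x,\qquad F_3=\bigoplus_x \C L(-1)e^x .
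\end{equation}
A code acts on $\mathcal{F}$ by sign changes of the $u_x$.
Its invariants are spanned by the monomials whose parity word lies in the dual
code.
A monomial whose parity word has $w$ elements has weight at least $w/2$.

The even part of $\mathcal{F}$ is the lattice VOA $V_{D_{32}}$ \cite{Fr}.
Adjoining one of its two half-spin modules, which have top weight $4$, gives
holomorphic VOAs $V^+$ and $V^-$ of central charge $32$.
Each is a lattice VOA $V_L$ with
\[
  D_{32}\subset L\subset \Z^{32}\cup(\Z+\hf)^{32}.
\]
The group $\spin(64)$ acts on $V^\pm$ through a half-spin group $H^\pm$.
The groups $H^+$, $H^-$ and $\SO(64)$ are the three double covers of $\PSO(64)$
attached to the three non-trivial characters of the center $\Z_2\times\Z_2$ of
$\spin(64)$.

Let $\hat{g}\in\SO(64)$ have rotation angles $2\pi\vartheta_j$ with
$0\leq\vartheta_j\leq\hf$, $1\leq j\leq 32$. We set
\[
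  \rho(\hat{g}):=\hf\sum_{j=1}^{32}\vartheta_j^2 .
\]

\begin{lemma}\label{lem:twisted}
  Let $V=V^\pm$ and let $g\in H^\pm$ be of finite order.
  Let $\hat{g}\in\SO(64)$ have the same image in $\PSO(64)$ as $g$.
  \\
  (1) The top weight of $V(g)$ is at least $\min\{\rho(\hat{g}),\rho(-\hat{g})\}$.
  \\
  (2) If $\hat{g}^2=1$ and $\hat{g}$ has trace $0$, then $g$ is an involution and
  the weights of $V(g)$ lie in $\hf\Z$.
  \\
  (3) Suppose that $\hat{g}^2=-1$ and $g$ is an involution.
  Then $V(g)_1$ is either zero or a sum of two distinguished lines.
  If $h\in H^\pm$ commutes with $g$, then $\phi_g(h)$ preserves these lines when
  $\hat{h}\hat{g}=\hat{g}\hat{h}$ and exchanges them when
  $\hat{h}\hat{g}=-\hat{g}\hat{h}$.
\end{lemma}

\pf
Some element of $\spin(64)$ maps to both $g$ and $\hat{g}$.
After conjugating it into the standard torus, we have $g=\exp(2\pi i\, v(0))$,
where $v\in\R^{32}$ and $\hat{g}$ rotates the $j$-th plane by $2\pi v_j$.
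Then $V(g)$ is the Fock space $V_{L+v}$ (cf.\ \cite{DM}), up to a sign convention
for $v$ which plays no role.
Modulo $\Z$, the coordinates of a vector in $L+v$ describe the rotation angles of
$\hat{g}$ or of $-\hat{g}$. This gives (1).
Note also that
\begin{equation}\label{eq:type}
  g^2=1 \iff 2v\in L, \quad\text{and then the weights of $V(g)$ lie in }
  \hf|v|^2+\hf\Z .
\end{equation}
In (2), sixteen coordinates of $v$ lie in $\Z+\hf$ and the others lie in $\Z$.
Hence $2v\in D_{32}$ and $|v|^2\in\Z$.

In (3), we have $v\in w+\Z^{32}$ with $w\in\{\pm\frac{1}{4}\}^{32}$.
All vectors of $L+v$ have square length at least $2$, and equality is possible only
for $w$ and $-w$.
Since $L+v=-(L+v)$, both occur or neither does.
The matrix $\hat{g}$ is skew-symmetric, so it is also an element $J$ of
$V_1=\mathfrak{so}(64,\C)$, proportional to $w$.
The zero mode of $J$ has opposite non-zero eigenvalues on $e^w$ and $e^{-w}$.
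Since $hJ=\hat{h}J\hat{h}^{-1}$, the assertion follows.
\qed

\subsection{A group attached to the Reed-Muller code}

For $t\in T$ and a function $d:T\to\F_2$, let $(t,d)$ be the orthogonal map
$u_x\mapsto(-1)^{d(x)}u_{x+t}$.
Direct calculation gives
\begin{equation}\label{eq:rel}
\begin{array}{c}
  (t,d)^2=(0,\del_t d),\qquad (0,d')(t,d)(0,d')=(t,d+\del_t d'),\\[2mm]
  (t,d)\text{ commutes with }(t',d') \iff \del_{t'}d=\del_t d' .
\end{array}
\end{equation}
Set
\[
  \hat{G}:=\{(t,d)\mid t\in T,\ d\in\RM(2,6)\}\subset\SO(64),
  \qquad G:=\hat{G}/\{\pm 1\}.
\]
The affine functions give a central subgroup $Z\simeq T^*$ of $G$.
Let $Q$ be the space of alternating bilinear forms on $T$.
Sending $d$ to its polar form $d(x+y)+d(x)+d(y)+d(0)$, we obtain a central
extension
\begin{equation}\label{eq:ext}
  1\longrightarrow Z\longrightarrow G\longrightarrow P:=T\oplus Q\longrightarrow 1 .
\end{equation}
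The elements with $d$ affine form an elementary abelian subgroup $E=T\times Z$ of
$G$.

If $t\neq 0$, then $(t,d)$ preserves each plane $\R u_x+\R u_{x+t}$.
Its eigenvalues there are $\pm 1$ if $\del_t d(x)=0$ and $\pm i$ otherwise.
An eigenvalue $-1$ contributes $\frac{1}{16}$ to $\rho$, and a pair $\pm i$
contributes $\frac{1}{32}$. Therefore
\begin{equation}\label{eq:rho}
  \rho(0,d)=\frac{\wt(d)}{16},\qquad
  \rho(t,d)=2-\frac{\wt(\del_t d)}{64}\quad (t\neq 0).
\end{equation}
In particular, $\rho(\hat{g})\geq 1$ for all $1\neq\hat{g}\in\hat{G}$.

\section{Structure of the anomaly}

In this section we lift $G$ to one of the groups $H^\pm$ and prove that its anomaly
is inflated from $P$.
A symmetry of odd order reduces both problems to a few cohomology classes.

\subsection{Invariants of a Singer cycle}

Throughout this section we identify $T$ with the field $\F_{64}$.
The group $S=\F_{64}^\times$ permutes the basis of $\R^T$ and normalizes $\hat{G}$.
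Having odd order, it lifts to $\spin(64)$ and so acts on $V^\pm$.

Write $z\in Z$ and $b\in Q$ as
\[
  z(x)=\sum_{i\in\Z_6}z_i x^{2^i},\qquad
  b(x,y)=\sum_{i\neq j}b_{ij}x^{2^i}y^{2^j},\quad b_{ij}=b_{ji},
\]
and put $t_i=t^{2^i}$ for $t\in T$.
The functions $t_i$, $z_i$ and $b_{ij}$ are bases of the duals of $T$, $Z$ and $Q$
over $\F_{64}$.
They are eigenvectors for $S$, with the following {\it exponents} in $\Z_{63}$:
\[
  t_i:\ 2^i,\qquad z_i:\ -2^i,\qquad b_{ij}:\ -2^i-2^j .
\]
We use the Lyndon-Hochschild-Serre spectral sequence of \eqref{eq:ext}.
The terms which concern us are finite $2$-groups, and taking $S$-invariants is
exact on such groups.

\begin{lemma}\label{lem:singer}
  (1) The restriction $H^2(G,\F_2)^S\to H^2(E,\F_2)^S$ is injective.
  Viewed as quadratic forms on $E$, the elements of the latter group are
  $(t,z)\mapsto z(at)$ with $a\in\F_{64}$.
  \\
  (2) The groups $H^3(Z,\C^*)$ and $H^1(P,H^2(Z,\C^*))$ have no non-zero
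  $S$-invariants.
  \\
  (3) Identify $H^2(P,H^1(Z,\C^*))$ with the space of quadratic maps $P\to T$.
  Every $S$-invariant element has the form
  \begin{equation}\label{eq:kappa}
    \kappa(t,b)=at+a't^4b_{01},\qquad a,a'\in\F_{64}.
  \end{equation}
\end{lemma}

\pf
Consider a sum of $r$ powers of $2$ modulo $63$, where $1\leq r\leq 5$.
By carrying, it becomes a non-empty sum of at most $r$ distinct powers $2^i$ with
$i\in\Z_6$, and this expression is unique.
In particular the sum is non-zero.
For $r=2$ the sum is a single power only if the two terms coincide.
For $r=3$ it is a single power only if the terms are $2^i,2^i,2^{i+1}$.

(1) It follows that the only monomials of degree two with exponent $0$ are the
$t_iz_i$.
Hence the invariant part of the $E_2$-term in total degree two is
$(T^*\otimes Z^*)^S\subset E_2^{1,1}$, both for $G$ and for $E$.
Since $E_\infty^{1,1}\subset E_2^{1,1}$, we obtain (1).

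(2) By Lemma \ref{lem:cubic}, the exponents on $H^3(Z,\C^*)$ are those of products
of one, two or three $z_i$.
As $H^2(Z,\C^*)$ is the space of alternating forms on $Z$, the exponents on the
second group are those of $t_kz_iz_j$ and $b_{kl}z_iz_j$ with $i\neq j$.
None of these is $0$.

(3) An equivariant quadratic map $P\to\F_{64}$ is a linear combination of monomials
of degree two in the $t_i$ and $b_{ij}$ having exponent $1$.
The only such monomials are $t_5^2=t$ and $t_2b_{01}$.
\qed

\subsection{Lifting the group}

\begin{proposition}\label{prop:lift}
  For a suitable choice of sign, $G\subset\PSO(64)$ lifts isomorphically to a
  subgroup of $H^\pm$ normalized by $S$.
\end{proposition}

\pf
Let $w^+,w^-,e\in H^2(G,\F_2)^S$ be the classes of the double covers induced from
$H^+$, $H^-$ and $\SO(64)$.
Then $w^++w^-=e$.
By \eqref{eq:rel}, the restriction of $e$ to $E$ is the quadratic form $z(t)$.
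By Lemma \ref{lem:singer} (1), the restriction of $w^+$ is $z(at)$ for some $a$.

If $(t,z)\neq (0,0)$ and $z(t)=0$, then $(t,z)\in\SO(64)$ is an involution of trace
$0$.
Its lifts to $H^+$ are involutions by Lemma \ref{lem:twisted} (2), and so $z(at)=0$.
This forces $a\in\F_2$.
Hence one of $w^\pm$ vanishes on $E$, and it then vanishes on $G$ by Lemma
\ref{lem:singer} (1).

The splittings of the corresponding double cover form a torsor under the $2$-group
$\mathrm{Hom}(G,\F_2)$.
Since $|S|$ is odd, $S$ fixes one of them.
\qed

\medskip

From now on, we fix this sign and write $V=V^\pm$.
We identify $G$ with the lift just constructed.
By Lemma \ref{lem:twisted} (1) and \eqref{eq:rho}, Theorem \ref{thm:orb} applies to
$G$.
Let $\alpha$ be its anomaly and put $\theta=\theta_\alpha$.

\subsection{Reduction to involutions}

Lemma \ref{lem:twisted} (2) shows that $\theta(g)=0$ if $\hat{g}$ is an involution of
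trace $0$.
When $\hat{g}^2=-1$, the value depends on which of the two lifts lies in $G$.
The next lemma settles one such case.

\begin{lemma}\label{lem:quat}
  There exists $g\in E$ with $\hat{g}^2=-1$ and $\theta(g)=0$.
\end{lemma}

\pf
Choose $t^1,t^2\in T$ and $z^1,z^2\in Z$ with
\[
  z^1(t^1)=z^2(t^2)=z^1(t^2)=1,\qquad z^2(t^1)=0 .
\]
By \eqref{eq:rel}, $(t^1,z^1)$ and $(t^2,z^2)$ are anticommuting complex structures
on $\R^T$.
They define a homomorphism from the group of unit quaternions to $\SO(64)$.
This group is simply connected, so we obtain a homomorphism $\iota$ from it to
$H^\pm$.

Let $g_1,g_2\in E$ be the corresponding elements and let $\zeta$ be the central
involution of $H^\pm$. Then
\[
  \iota(\mathbf{i})=g_1\zeta^{m_1},\qquad
  \iota(\mathbf{j})=g_2\zeta^{m_2},\qquad
  \iota(\mathbf{k})=g_1g_2\zeta^{m_1+m_2}
\]
for some $m_1,m_2\in\F_2$.
At least one of the three powers of $\zeta$ is trivial, so one of these elements is
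an involution $g\in E$.
For a pure unit quaternion $\mathbf{u}$ we have
$\mathbf{u}=\exp(\pi\mathbf{u}/2)$.
Hence $g$ is conjugate to $\exp(2\pi i\,v(0))$ with $v\in\{\pm\frac{1}{4}\}^{32}$.
Since $|v|^2=2$, we get $\theta(g)=0$ from \eqref{eq:type}.
\qed

\begin{theorem}\label{thm:anomaly}
  The anomaly of $G\subset\aut(V)$ is inflated from $P=G/Z$.
\end{theorem}

\pf
The class $\alpha$ is $S$-invariant by Theorem \ref{thm:orb} (2).
By Lemma \ref{lem:singer} (2), its components in $E_\infty^{0,3}$ and
$E_\infty^{1,2}$ vanish.
Its component in $E_\infty^{2,1}$ is represented by a quadratic map $\kappa$ of the
form \eqref{eq:kappa}.
It suffices to show that $\kappa=0$.

Let $p=(t,b)\in P$ with $t\neq 0$ and $b(t,\cdot)=0$.
For an element $(t,d)$ above $p$, the function $\del_t d$ is constant.
Adding a linear function to $d$, we may assume that it is $0$.
Let $g\in G$ be the resulting element.
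The preimage of $\la p\ra$ in $G$ is the elementary abelian group
$A=\la g\ra\times Z$.

Since $Z$ is a direct factor of $A$, the differential $E_2^{0,2}\to E_2^{2,1}$ for
$A$ is zero.
Let $\xi$ be the linear form on $A$ with kernel $Z$, and regard $\kappa(p)\in T$ as a
linear form on $Z$.
By naturality of the spectral sequence, $\alpha|_A$ is the class
$(-1)^{\xi\cup\xi\cup\kappa(p)}$, up to a class inflated from $\la p\ra$.
Lemma \ref{lem:cubic} now gives
\begin{equation}\label{eq:theta}
  \theta(gz)=\theta(g)+z(\kappa(p))\qquad\text{for } z\in Z .
\end{equation}
If $z(t)=0$, then $gz$ is represented by an involution of trace $0$, so that
$\theta(gz)=0$.
Thus $\kappa(p)$ is annihilated by every $z$ which annihilates $t$, that is,
$\kappa(p)\in\{0,t\}$.

We apply this with $t=1$.
Let $\wp(x)=x^2+x$, and for $\mu\in\F_{64}$ put
\[
  b(x,y)=\Tr_{\F_{64}/\F_2}\bigl(\mu(\wp(x)\wp(y)^2+\wp(x)^2\wp(y))\bigr).
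\]
Then $b(1,\cdot)=0$ and $b_{01}=\mu+\mu^{32}$.
As $\mu$ varies, $b_{01}$ takes $32$ values, whereas $\kappa(1,b)=a+a'b_{01}$ stays
in $\F_2$.
Hence $a'=0$ and $a\in\F_2$.

Suppose that $a=1$.
Then \eqref{eq:theta} with $b=0$ shows that $\theta(t,z)=z(t)$ for all
$(t,z)\in E$ with $t\neq 0$.
This contradicts Lemma \ref{lem:quat}.
Therefore $\kappa=0$.
\qed

\begin{corollary}\label{cor:weights}
  If $g\in G$ and $\hat{g}^2=-1$, then the weights of $V(g)$ lie in
  $\{1,\frac{3}{2},2,\dots\}$.
\end{corollary}

\pf
The coset $gZ$ contains an element represented by an involution of trace $0$.
Hence $\theta(g)=0$ by \eqref{eq:theta} with $\kappa=0$.
The lower bound follows from \eqref{eq:rho}.
\qed

\section{A theory of central charge 32 with gap 3}

\subsection{A triply even code of length 128}

Let $K=\F_{128}$ and let $\Tr:K\to\F_2$ be the trace.
Set
\[
  D:=\{\,x\mapsto \Tr(\lambda x^5+\nu x)+\epsilon \mid
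  \lambda,\nu\in K,\ \epsilon\in\F_2\,\}.
\]
The polar form of such a codeword is
$B_\lambda(x,y)=\Tr(\lambda(x^4y+xy^4))$.
The following properties are classical (cf.\ \cite{Go}), and we include the short
proofs.

\begin{lemma}\label{lem:gold}
  (1) For $\lambda,t\in K^\times$, we have $B_\lambda(t,\cdot)=0$ if and only if
  $\lambda=t^{-5}$.
  \\
  (2) For $t\neq 0$, the space $\del_t D$ consists of all affine functions $f$ with
  $\del_t f=0$.
  \\
  (3) Every non-constant word of $D$ has weight $56$, $64$ or $72$.
  \\
  (4) The minimum weight of $D^\perp$ is $6$.
\end{lemma}

\pf
(1) We have $B_\lambda(t,y)=\Tr((\lambda^4t^{16}+\lambda t)y^4)$.
This vanishes for all $y$ if and only if $(\lambda t^5)^3=1$, and $3\nmid 127$.

(2) Every function in $\del_t D$ is affine and is annihilated by $\del_t$.
By (1), the map $\lambda\mapsto B_\lambda(t,\cdot)$ has rank $6$.
Its image therefore consists of all linear forms vanishing at $t$.
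The constants are obtained by varying $\nu$.

(3) For $\lambda=0$ the weight is $64$.
For $\lambda\neq 0$, the radical of $B_\lambda$ has two elements by (1).
Hence $(\sum_x(-1)^{d(x)})^2$ is $0$ or $256$.

(4) A word of $D^\perp$ has even weight and the sum of its points is $0$.
So there is no word of weight $2$, and a word of weight $4$ would be an affine plane
$\{x,x+s,x+t,x+s+t\}$.
Orthogonality to $D$ would give $s^4t=st^4$, that is $s=t$, which is absurd.
On the other hand $\binom{128}{3}>2^{15}=|D|$.
Thus two distinct $3$-subsets of $K$ define the same linear form on $D$, and their
symmetric difference is a word of weight $6$.
\qed

\medskip

We now take $T=\ker\Tr\subset K$, regarded only as a vector space over $\F_2$.
Since $\Tr(1)=1$, we have $K=T\sqcup(T+1)$.
For $d\in D$ define words $d_0,d_1\in\RM(2,6)$ by
\[
  d_0(x)=d(x),\qquad d_1(x)=d(x+1)\qquad (x\in T).
\]
The group $\hat{\Gamma}:=\{(t,d)\mid t\in T,\ d\in D\}$ acts on
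$\R^K=\R^T\oplus\R^{T+1}$, and the relations \eqref{eq:rel} hold in it.
It embeds into $\hat{G}\times\hat{G}$ by $(t,d)\mapsto((t,d_0),(t,d_1))$.
Let $\Gamma$ be its image in $G\times G$. Then
\[
  \Gamma=\hat{\Gamma}/N,\qquad N=\{0,\ 1,\ \Tr,\ \Tr+1\}\subset D,
\]
where the central subgroup $N$ acts on the two summands by $(\pm 1,\pm 1)$.
Since $d_0+d_1$ is affine, $\Gamma$ is contained in $G\times_P G$.
The elements with $d$ affine form the diagonal subgroup $\{(g,g)\mid g\in E\}$.

By Theorem \ref{thm:anomaly} and Proposition \ref{prop:fiber}, every
$\psi\in Z^2(\Gamma,\{\pm 1\})$ gives a rational CFT $\HH(\Gamma,\psi)$ of central
charge $32$.

\subsection{States of small dimension}

We begin with the untwisted sector, which does not depend on $\psi$.

\begin{lemma}\label{lem:untwisted}
  The vectors of dimension less than $3$ in $M(1)^\Gamma$ are spanned by the vacuum
  and the two conformal vectors.
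  There is a non-zero primary vector of dimension $3$ in $M(1)^\Gamma$.
\end{lemma}

\pf
Identify $V^*$ with $V$ by the invariant form.
In dimension less than $4$, the space $V\otimes V$ is spanned by fermionic monomials
indexed by $K$.
The $D$-invariant monomials are those with parity word in $D^\perp$.
By Lemma \ref{lem:gold} (4), those of dimension less than $3$ lie in $F\otimes F$.
Since $T$ has the two orbits $T$ and $T+1$ on $K$, the first assertion follows from
\eqref{eq:frame}.

A word of weight $6$ in $D^\perp$ gives a $D$-invariant primary vector of dimension
$3$, namely the product of the corresponding $u_x(-\hf)$.
No translation $t\neq 0$ fixes this word, since otherwise the sum of its points would
be $t$.
The sum of the $T$-translates of this vector is therefore non-zero.
\qed

\medskip

Call $\gamma\in\Gamma$ {\it light} if its representatives $(t,d)$ satisfy
$\del_t d=1$, that is, if they have square $-1$ on $\R^K$.

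\begin{lemma}\label{lem:light}
  Let $1\neq\gamma\in\Gamma$, and suppose that the summand of $\HH(\Gamma,\psi)$
  indexed by $\gamma$ contains a non-zero vector of dimension less than $3$.
  Then $\gamma$ is light and the vector lies in $M(\gamma)_{1,1}$.
\end{lemma}

\pf
By Lemma \ref{lem:twisted} (1), the dimensions in $M(\gamma)$ are at least the
minimum of $\rho(t,d_0)+\rho(t,d_1)$ over the four representatives $(t,d)$ of
$\gamma$.
We evaluate this sum by \eqref{eq:rho}.
If $t=0$, it is $\wt(d)/16\geq 7/2$ by Lemma \ref{lem:gold} (3).
If $t\neq 0$, it is $4-\wt(\del_t d)/64$.
The affine function $\del_t d$ has weight $0$, $64$ or $128$, so the sum is at least
$3$ unless $\gamma$ is light.

For light $\gamma$, Corollary \ref{cor:weights} leaves the weights $(1,1)$,
$(1,\frac{3}{2})$ and $(\frac{3}{2},1)$.
The last two are excluded by \eqref{eq:spin}.
\qed

\medskip

Define a homomorphism $\pi:\Gamma\to T\oplus K$ by $\pi(t,d)=(t,\lambda)$, where
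$B_\lambda$ is the polar form of $d$.
For $\gamma\in\Gamma$ with representative $\hat{\gamma}$, put
$C^0(\gamma):=C_{\hat{\Gamma}}(\hat{\gamma})/N$.

\begin{lemma}\label{lem:classes}
  Let $\gamma$ be light and $\pi(\gamma)=(t,\lambda)$.
  \\
  (1) We have $t\neq 0$ and $\lambda\in\{0,t^{-5}\}$.
  The conjugacy class of $\gamma$ is determined by $\pi(\gamma)$.
  \\
  (2) If $M(\gamma)_{1,1}\neq 0$, it is a sum of four lines.
  The group $C_\Gamma(\gamma)$ permutes them transitively, with stabilizer
  $C^0(\gamma)$.
  \\
  (3) The group $\pi(C^0(\gamma))$ contains $(t,0)$ and projects onto $T$.
\end{lemma}

\pf
Let $\hat{\gamma}=(t,d)$.

(1) The equation $\del_t d=1$ gives $t\neq 0$ and $B_\lambda(t,\cdot)=0$, so Lemma
\ref{lem:gold} (1) applies.
Another light element with the same image is $(t,d+f)$, where $f$ is affine and
$\del_t f=0$.
It is conjugate to $(t,d)$ by Lemma \ref{lem:gold} (2) and \eqref{eq:rel}.

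(2) The four lines are the tensor products of the lines in Lemma \ref{lem:twisted} (3)
and their duals.
An element of $C_\Gamma(\gamma)$ conjugates $\hat{\gamma}$ to $\hat{\gamma}n$ for some
$n\in N$.
It exchanges the two lines in a tensor factor exactly when $n$ is $-1$ on the
corresponding summand of $\R^K$.
Since $\Tr(t)=0$, we have $N\subset\del_t D$ by Lemma \ref{lem:gold} (2).
Thus every $n\in N$ occurs.

(3) Let $t'\in T$.
The function $\del_{t'}d$ is affine and $\del_t\del_{t'}d=\del_{t'}1=0$.
By Lemma \ref{lem:gold} (2), it equals $\del_t d'$ for some $d'\in D$, and then
$(t',d')$ commutes with $(t,d)$.
For $t'=t$ we can take $d'$ linear with $d'(t)=1$.
\qed

\subsection{Choice of the cocycle}

It remains to remove the spaces $M(\gamma)_{1,1}$ for all light classes at once.
Fix a non-degenerate alternating form $\beta_0$ on $T$.
For a bilinear map $f:K\times T\to\F_2$, define an alternating form on $T\oplus K$ by
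\[
  \beta_f\bigl((t,\lambda),(t',\lambda')\bigr)
  :=\beta_0(t,t')+f(\lambda,t')+f(\lambda',t).
\]
Choose a bilinear form $\eta$ with $\eta(p,p')+\eta(p',p)=\beta_f(p,p')$, and set
$\psi_f(\gamma,\delta):=(-1)^{\eta(\pi\gamma,\pi\delta)}$.
This is a $2$-cocycle on $\Gamma$, and the sign in \eqref{eq:action} becomes
$(-1)^{\beta_f(\pi\gamma,\pi\delta)}$.

\begin{proposition}\label{prop:torsion}
  There exists $f$ such that, for $\psi=\psi_f$ and every light $\gamma$, the space
  $M(\gamma)_{1,1}$ has no non-zero $C_\Gamma(\gamma)$-invariants.
\end{proposition}

\pf
Take one element $\gamma$ from each light class with $M(\gamma)_{1,1}\neq 0$, and
write $\pi(\gamma)=(t,\lambda)$.
Choose one of the four lines in $M(\gamma)_{1,1}$.
Let $\chi_\gamma$ be the character by which $C^0(\gamma)$ acts on it when $\psi=1$.
By Lemma \ref{lem:classes} (2), $M(\gamma)_{1,1}$ is induced from this line.
Hence it has an invariant for $\psi=\psi_f$ if and only if
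\begin{equation}\label{eq:bad}
  \chi_\gamma(\delta)=(-1)^{\beta_f(\pi\gamma,\pi\delta)}
  \qquad\text{for all }\delta\in C^0(\gamma).
\end{equation}

First let $\lambda=0$, so that $\gamma=(g,g)$ with $g\in E$.
We choose the line $\ell\otimes\ell^*$, where $\ell$ is one of the two lines in
$V(g)_1$ and $\ell^*$ is the annihilator of the other.
Take $t'\in T$ with $\beta_0(t,t')=1$.
By \eqref{eq:rel}, there is $h=(t',z)\in E$ such that $\hat{h}$ commutes with
$\hat{g}$.
Then $\delta=(h,h)$ lies in $C^0(\gamma)$.
The operator $\phi_g(h)\otimes{}^t\phi_g(h)^{-1}$ is the identity on
$\ell\otimes\ell^*$, so $\chi_\gamma(\delta)=1$.
Since $\beta_f(\pi\gamma,\pi\delta)=1$, condition \eqref{eq:bad} fails for every $f$.

Now let $\lambda=t^{-5}$.
Extend $t$ to a basis $t,t^1,\dots,t^5$ of $T$.
By Lemma \ref{lem:classes} (3), $\pi(C^0(\gamma))$ contains $(t,0)$ and elements
$(t^j,\lambda^j)$ for $1\leq j\leq 5$, where the superscripts are indices.
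The values of $\beta_f(\pi\gamma,\cdot)$ on these six elements are
\[
  f(\lambda,t)\qquad\text{and}\qquad
  \beta_0(t,t^j)+f(\lambda,t^j)+f(\lambda^j,t).
\]
The six tensors
\[
  \lambda\otimes t,\qquad \lambda\otimes t^j+\lambda^j\otimes t\quad(1\leq j\leq 5)
\]
are linearly independent in $K\otimes_{\F_2} T$.
Indeed, the first is a non-zero element of $K\otimes t$, and the other five are
independent modulo $K\otimes t$.
As $\chi_\gamma$ does not depend on $f$, condition \eqref{eq:bad} holds for at most
$1/64$ of all bilinear maps $f$.

By Lemma \ref{lem:classes} (1), there are at most $63$ classes of this second kind,
one for each non-zero $t\in T$.
Hence \eqref{eq:bad} fails for all of them for at least $1/64$ of the maps $f$.
\qed

\medskip

We can now state the main theorem.

\begin{theorem}\label{thm:main}
  There exists a rational CFT with central charges $c=\bar{c}=32$, a unique vacuum
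  and gap exactly $3$.
  In particular, all its non-vacuum Virasoro primaries have dimension greater than
  $c/12$.
\end{theorem}

\pf
Take $\HH=\HH(\Gamma,\psi_f)$ with $f$ as in Proposition \ref{prop:torsion}.
By that proposition and Lemma \ref{lem:light}, the twisted sectors contain no vector
of dimension less than $3$.
The assertion then follows from Lemma \ref{lem:untwisted}.
\qed

\section{Theories with gap 4}

Theorem \ref{thm:anomaly} also yields an infinite family with gap $4$.
Here the diagonal theory over a suitable VOA is enough.
Set $W:=V^G$.

\begin{lemma}\label{lem:W}
  We have $W_1=0$, $W_2=\C\omega$ and $W_3=\C L(-1)\omega$, where $\omega$ is the
  conformal vector.
  Every irreducible $W$-module other than $W$ has top weight at least $1$.
\end{lemma}

\pf
The dual of $\RM(2,6)$ has minimum weight $8$.
By Section \ref{sec:fermion}, $W_n=F_n^T$ for $n\leq 3$, and we can apply
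\eqref{eq:frame}.
The second assertion follows from Theorem \ref{thm:orb} (1), Lemma
\ref{lem:twisted} (1) and \eqref{eq:rho}.
\qed

\begin{lemma}\label{lem:U}
  There is a holomorphic VOA $U$ with $U_1=0$ and an elementary abelian $2$-group
  $A\subset\aut(U)$ such that $U^A=W$.
\end{lemma}

\pf
Represent $\alpha$ by a normalized cocycle inflated from $P$.
For $z\in Z$ and a linear character $\chi$ of $P$, the pair $(z,\chi)$ is an
invertible object of $\ZZ(\vect_G^\alpha)$, and its twist is $\chi(z)=1$.
These objects form a group $Z\times P^*$ of order $|G|$, so their sum is a Lagrangian
algebra.
By \cite{HKL}, it is a holomorphic simple current extension $U$ of $W$.
The dual group $A$ of $Z\times P^*$ acts on $U$ with $U^A=W$.

The summands with $z=1$ make up $V^Z$.
This has no vector of weight $1$, because the dual of $\RM(1,6)$ has minimum weight
$4$.
The other summands lie in modules $V(z)$, whose top weights are at least $32/16=2$.
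\qed

\begin{remark}
  The VOA $U$ is framed, with structure codes $(\RM(4,6),\RM(1,6))$, and
  $|A|=2^{27}$.
  Theorems 6.7 and 6.11 of \cite{LY} show that the sign changes given by $\RM(2,6)$
  extend to commuting involutions in the pointwise frame stabilizer of $U$.
  Theorem \ref{thm:anomaly} adds the translations to this picture.
  A group of order $2^{27}$ also appears in Shimakura's automorphism group
  $2^{27}.E_6(2)$ of the $\Z_2$-orbifold of the rank $32$ Barnes-Wall lattice VOA
  \cite{Sh}.
  We do not need to identify the two.
\end{remark}

\begin{theorem}\label{thm:gap4}
  For every integer $k\geq 2$, there exists a rational CFT with central charges
  $c=\bar{c}=32k$, a unique vacuum and gap exactly $4$.
\end{theorem}

\pf
Let $A$ act diagonally on $U^{\otimes k}$, and let $\Z_k$ permute the factors
cyclically.
We first show that every non-trivial $(a,\sigma)\in A\times\Z_k$ has a twisted module
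of top weight at least $k$.

If $\sigma=1$, the twisted module is $U(a)^{\otimes k}$.
Since $a\neq 1$, the module $U(a)$ has no vacuum-like vector and so contains no copy
of $W$.
Its top weight is at least $1$ by Lemma \ref{lem:W}.

If $\sigma$ has order $n\geq 2$, we restrict to $W^{\otimes k}$, on which
$(a,\sigma)$ acts as a product of $k/n$ cycles of length $n$.
By \cite{BDM}, a module over $W^{\otimes n}$ twisted by an $n$-cycle is obtained from a
$W$-module, and a weight $h$ is changed into $h/n+32(n^2-1)/(24n)$.
The top weight is therefore at least
\[
  \frac{k}{n}\cdot\frac{32(n^2-1)}{24n}
  =\frac{4k}{3}\Bigl(1-\frac{1}{n^2}\Bigr)\geq k .
\]

Now set $X:=(U^{\otimes k})^{A\times\Z_k}$.
By Theorem \ref{thm:orb} (1), $X$ is strongly rational.
By the estimate above and $U_1=0$, every irreducible $X$-module other than $X$ has top
weight at least $2$.
For $1\leq n\leq 3$, the weight $n$ subspace of $U^{\otimes k}$ is a sum of $k$ copies
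of $U_n$.
Hence $X_n\simeq W_n$, and $X$ has no primary vector of weight $1$, $2$ or $3$.

In the diagonal theory over $X$, all summands other than $X\otimes X$ begin in
dimension at least $4$.
So the gap is at least $4$.
Finally, let $\omega^i$ be the conformal vector of the $i$-th tensor factor.
The vectors
\[
  L(-4)\vac,\qquad \sum_i \omega^i_{(-1)}\omega^i,\qquad
  \sum_{i<j}\omega^i_{(-1)}\omega^j
\]
are linearly independent in $X_4$, whereas the Virasoro subalgebra has dimension $2$
in weight $4$.
Thus $X$ has a primary vector of weight $4$.
\qed

\begin{remark}\label{rem:unitary}
  Definition \ref{df:cft} does not include unitarity, which can be deduced as
  follows.
  The lattice VOA $V$ is unitary and $G$ lies in a compact group of unitary
  automorphisms, so $W$ is unitary.
  According to the recent preprint \cite{OA}, the module category of any unitary
  strongly rational VOA is unitary.
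  By \cite{CGGH}, a connected separable algebra in such a category is isomorphic to a
  Q-system, and a simple extension of CFT-type is again a unitary VOA.
  It follows that $U$ and $X$ are unitary and that the algebras in Theorems
  \ref{thm:main} and \ref{thm:gap4} are Q-systems, that is, unitary CFTs.
  The preprint \cite{OA} is used only in this remark.
\end{remark}

\end{document}
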